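\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=23mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\F}{\mathcal F}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bX}{\mathbf X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{\bf Stationary measures of the inclusion process\\ without moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the stationary measures of the symmetric inclusion process SIP$(\alpha)$ and of the Brownian energy process BEP$(\alpha)$ on $\Zd$. For $\alpha>1$, every stationary measure is a mixture of the reversible product measures, with no assumption on moments, growth or translation invariance. For $\alpha\le1$, the same holds for dynamics whose configurations grow subexponentially in space. For the inclusion process the threshold is sharp: if $\alpha\le1$ and growth is unrestricted, the stationary measures are dense among all probability measures.

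The classification allows inhomogeneous rates and holds on every graph with volume doubling and a Poincar\'e inequality. We also find the domains of attraction of the product measures among polynomially growing configurations. On an arbitrary graph of bounded degree, we show that the extremal stationary measures with bounded moments correspond bijectively to the bounded non-negative harmonic functions.
\end{abstract}

\section{Introduction}
Duality turns questions about infinitely many interacting particles into questions about finitely many, and its classical application is the description of stationary measures. Redig and Sau \cite{RS} proved that, among conservative systems with jump rates of product form, only three have a non-trivial factorized self-duality: independent walkers, the symmetric exclusion process and the Symmetric Inclusion Process (SIP). For the first two, the stationary measures were found in the 1970s, see \cite{L78} and the Liggett--Spitzer theorem in \cite[Chapter VIII]{L85}. The SIP and its diffusion counterpart, the Brownian Energy Process (BEP) \cite{GKRV}, have a one-parameter family of reversible product measures. Are there other stationary measures on $\Zd$, apart from mixtures of these?

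The known answers are conditional. Kuoch and Redig \cite{KR} showed that there are none among tempered measures, which have uniformly bounded moments of every order. In \cite[Section 3]{RS}, ergodic stationary measures are shown to be product measures if the duality functions have integrable majorants and the dual process has only trivial bounded harmonic functions. Redig and van Wiechen \cite{RW} extended the theory of tempered measures to multi-layer systems. These hypotheses come from the method: the duality functions are polynomials, so integrating them presupposes moments. Monotone couplings, as used for zero-range processes \cite{A}, are not available either. In the SIP a large pile speeds up its neighbors and may empty them, so distant particles cannot simply be discarded.

In this paper we remove the moment conditions. We call a measure stationary if it is the marginal of some stationary solution of the martingale problem, so the results do not depend on a particular construction of the dynamics. Our main result is that, on $\Zd$, \emph{all stationary measures of} SIP$(\alpha)$ \emph{are mixtures of the reversible product measures if and only if $\alpha>1$} (Corollary \ref{cor}). For every $\alpha>0$, the classification holds for solutions of subexponential spatial growth (Theorem \ref{main}). Both positive statements also hold for the BEP, for inhomogeneous rates, and on a large class of graphs. We further give a necessary and sufficient condition for convergence to a given product measure (Theorem \ref{attr}), and the analogue of the Liggett--Spitzer theorem on graphs with non-constant bounded harmonic functions (Theorem \ref{LS}).

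The central point is that stationarity itself produces moments. We study logarithms and negative powers of weighted masses, whose increments can be controlled with no integrability assumption. This choice is inspired by Moser's proof of the Harnack inequality \cite{Mo}. For the dual particles we use the heat kernel bounds of Delmotte \cite{D}; bounds of this kind for finitely many exclusion particles are due to Landim \cite{La}. The two sides of the threshold resemble Widder's uniqueness theorem and Tychonoff's non-uniqueness example for the heat equation.

Section \ref{setting} introduces the processes. Section \ref{harm} treats measures with bounded moments on general graphs. In Section \ref{growth} we pass from subexponential growth to moments. In Section \ref{threshold} we show that subexponential growth is automatic for $\alpha>1$, and we construct the additional stationary measures for $\alpha\le1$.

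\section{Setting}\label{setting}
\subsection{The graph}
Let $V$ be an infinite connected graph of bounded degree, with distance $d(x,y)$ and root $o$. Edges carry weights $\omega_{xy}=\omega_{yx}$ and sites carry weights $\alpha_x$, all bounded above and away from zero. Sums $\sum_{xy}$ run over unordered edges, and $\nabla f=f(y)-f(x)$. We write $|x|=d(o,x)$, $B_r=\{|x|\le r\}$, $v(x,r)=\#\{y:d(x,y)\le r\}$ and $v(r)=v(o,r)$. Where indicated, we assume that for all $x$, $r$ and $f$:
\begin{itemize}
\item[{[VD]}] \emph{Volume doubling}: $v(x,2r)\le Cv(x,r)$.
\item[{[PI]}] \emph{Poincar\'e inequality}: $\min_a\sum_{d(x,y)\le r}(f(y)-a)^2\le Cr^2\sum(\nabla f)^2$, the last sum being over the edges within distance $2r$ of $x$.
\end{itemize}
These hold on $\Zd$ with any finite generating set, and on all Cayley graphs of polynomial growth. Note that $v(x,r)\ge r$, and that [VD] gives $v(x,r)\le C(1+d(x,y)/r)^Cv(y,r)$.

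\subsection{The processes and their duality}
The SIP on $\N^V$, with $\N=\{0,1,\dots\}$, moves a particle from $x$ to a neighbor $y$ at rate $\omega_{xy}\eta_x(\alpha_y+\eta_y)$. The BEP on $\mathbb R_+^V$ has generator
\[
\sum_{xy}\omega_{xy}\big[(\alpha_y\eta_x-\alpha_x\eta_y)(\partial_y-\partial_x)+\eta_x\eta_y(\partial_y-\partial_x)^2\big].
\]
We treat both at once and call the generator $L$. The choice $\alpha_x\equiv\alpha$ gives SIP$(\alpha)$ and BEP$(\alpha)$.

For $\bx\in V^n$ let $\xi_y$ be the number of coordinates equal to $y$. The \emph{dual chain} $\bX(t)$ moves the $i$-th coordinate to a neighbor $y$ at rate $\omega_{x_iy}(\alpha_y+\xi_y)$. It is reversible for $m(\bx)=\prod_y\Gamma(\alpha_y+\xi_y)/\Gamma(\alpha_y)$. Its generator, semigroup and transition probabilities are $A^{(n)}$, $P^{(n)}_t$ and $p^{(n)}_t$, and we drop the superscript if $n=1$. The factorized duality functions
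\[
D(\bx,\eta)=\frac1{m(\bx)}\prod_y\eta_y(\eta_y-1)\cdots(\eta_y-\xi_y+1),\qquad
D(\bx,\eta)=\frac1{m(\bx)}\prod_y\eta_y^{\xi_y},
\]
for the SIP and the BEP respectively, satisfy (cf.\ \cite{GKRV,RS})
\begin{equation}\label{dual}
LD(\bx,\cdot)(\eta)=A^{(n)}D(\cdot,\eta)(\bx).
\end{equation}
For $h:V\to\mathbb R_+$ let $\nu_h$ be the product of negative binomial (SIP) or Gamma (BEP) laws with shapes $\alpha_x$ and means $\alpha_xh(x)$. Then $\int D(\bx,\cdot)\,d\nu_h=\prod_ih(x_i)$. For constant $h=\theta\ge0$ the measure $\nu_\theta$ is reversible.

Put $\bar\eta_x=\eta_x/\alpha_x$, $z_x=\eta_x+\alpha_x$, $\la f,\eta\ra=\sum_xf(x)\eta_x$ and $\eta(B)=\sum_{x\in B}\eta_x$. For finitely supported $f$ we have $L\la f,\eta\ra=\la Af,\eta\ra$ and $\la Af,\alpha\ra=0$. The predictable quadratic variation of $\la f,\eta(t)\ra$ grows at rate at most
\begin{equation}\label{qv}
2\sum_{xy}\omega_{xy}z_xz_y(\nabla f)^2 .
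\end{equation}

\subsection{Solutions and stationary measures}\label{sol}
\begin{definition}
A \emph{solution} is a process $\eta(t)$ with c\`adl\`ag paths in the product topology (continuous for the BEP) such that
$f(\eta(t))-\int_0^tLf(\eta(s))\,ds$
is a local martingale for every bounded local $f$ (smooth for the BEP). A probability measure is \emph{stationary} if it is the one-time marginal of a stationary solution.
\end{definition}
These local martingales become bounded on finite time intervals when stopped as the finitely many coordinates entering $Lf$ leave a bounded set. We use the following standard consequences, cf.\ \cite[Chapter 4]{EK}; $\F_t$ denotes the past at time $t$.
\begin{itemize}
\item[(i)] Only the prescribed jumps occur, and the local martingale property extends to unbounded and time-dependent local functions.
\item[(ii)] Given the past at a bounded stopping time, the future is a solution.
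\item[(iii)] A stationary solution extends to $t\in\mathbb R$, and shift-invariant events lie in $\F_{-\infty}$ up to null sets. Hence conditioning on such an event, or passing to an ergodic component, gives a stationary solution.
\end{itemize}

Solutions exist from any initial law with $\int D(\bx,\cdot)\le\theta^n$ for some $\theta$ and all $n$, $\bx\in V^n$. Indeed, keep only finitely many edges. Duality preserves the bound at all times, so the drift and quadratic variation rate of each coordinate are bounded in every $L^p$, uniformly in time and volume. By Aldous' criterion the laws are tight, and their limit points are solutions obeying the same bound. For the same reason, Ces\`aro averages of the time shifts of such a solution have limit points, which are stationary solutions.

\subsection{Heat kernel bounds}
On every graph as above, $p_t(x,y)\le Ct^{-1/2}$, see \cite{B}. Now assume [VD] and [PI]. Both pass to the product graph $V^n$, by tensorization of the variance and because, under doubling, the factor $2$ in [PI] may be replaced by any larger one. For large $\lambda$, the matrix $Q=I+A^{(n)}/\lambda$ defines a lazy reversible walk on $V^n$ with weights bounded above and below. By \cite[Theorem 1.7 and Proposition 4.1]{D}, $Q$ satisfies two-sided Gaussian bounds, the parabolic Harnack inequality and the resulting H\"older estimate.

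Averaging $Q^k$ over a Poisson$(\lambda t)$ number of steps gives the following. Fix $n$ and $b>0$, and put $G_t(x,y)=e^{-b\,d(x,y)/\sqrt t}/v(y,\sqrt t)$. There are $C,c>0$ and $\gamma\in(0,1]$ such that, for $t\ge1$,
\begin{align}
p_t^{(n)}(\bx,\by)&\le C\prod_iG_t(x_i,y_i),\label{up}\\
|p_t^{(n)}(\bx,\by)-p_t^{(n)}(\bx',\by)|&\le C\Big(\frac{d(\bx,\bx')}{\sqrt t}\Big)^{\gamma}\prod_iG_t(x_i,y_i)&&\text{if }d(\bx,\bx')\le\sqrt t,\label{hol}\\
p_t(x,y)&\ge c/v(x,\sqrt t)&&\text{if }d(x,y)\le\sqrt t.\label{low}
\end{align}
From \eqref{up}, and from the boundedness of the rates when $t\le1$, we also get
\begin{equation}\label{disp}
\E_\bx\, e^{b\,d(\bx,\bX(t))/r}\le C\qquad\text{if } r\ge1,\ t\le r^2 .
\end{equation}
Finally, by the Harnack inequality, \emph{non-negative $A^{(n)}$-harmonic functions are constant}.

\section{Relation between harmonic functions and stationary measures}\label{harm}
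In this section [VD] and [PI] are not assumed. For $\mu$ with finite moments put $H_n(\bx)=\int D(\bx,\cdot)\,d\mu$. If $\mu$ is stationary, the local martingale of $D(\bx,\cdot)$ has integrable quadratic variation, so \eqref{dual} gives
\begin{equation}\label{Hn}
A^{(n)}H_n=0 .
\end{equation}
We consider measures with \emph{bounded moments}:
\begin{itemize}
\item[{[BM]}] $\sup_x\int\eta_x^n\,d\mu<\infty$ for all $n$.
\end{itemize}
The following lemma recovers all the $H_n$ from the first one.

\begin{lemma}\label{ident}
Let $\mu$ satisfy {\rm[BM]} and \eqref{Hn} for all $n$. Suppose that, for a bounded function $h$,
\begin{equation}\label{conc}
\lim_{T\to\infty}\sup_x\int\big(P_T\bar\eta(x)-h(x)\big)^2d\mu=0 .
\end{equation}
Then
\begin{equation}\label{muh}
\int D(\bx,\cdot)\,d\mu=\lim_{t\to\infty}\E_\bx\prod_{i=1}^nh(X_i(t)),\qquad n\ge1,\ \bx\in V^n,
\end{equation}
and these relations determine $\mu$.
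\end{lemma}
\begin{proof}
The bounded martingale $H_n(\bX(t))$ converges, so $\E_\bx|H_n(\bX(t+1))-H_n(\bX(t))|\to0$. For fixed $r$, $p_1^{(n)}$ is bounded below on pairs at distance at most $r$. Hence the oscillation of $H_n$ on the ball of radius $r$ around $\bX(t)$ tends to zero in $L^1$. The kernel $P_T^{\otimes n}$ of $n$ independent walkers gives uniformly small mass to long displacements, so for fixed $T$
\[
H_n(\bx)=\lim_{t\to\infty}\E_\bx\big[(P_T^{\otimes n}H_n)(\bX(t))\big].
\]
If the $y_i$ are distinct, then $D(\by,\eta)=\prod_i\bar\eta_{y_i}$. Two independent walkers coincide at time $T$ with probability $O(T^{-1/2})$. Thus, uniformly in $\by$,
\[
P_T^{\otimes n}H_n(\by)=\int\prod_iP_T\bar\eta(y_i)\,d\mu+O(T^{-1/2}).
\]
By \eqref{conc}, [BM] and the Cauchy--Schwarz inequality, this tends to $\prod_ih(y_i)$ uniformly as $T\to\infty$, which proves \eqref{muh}. In particular $H_n\le\|h\|_\infty^n$. So each $\eta_x$ has an exponential moment, and the moments determine $\mu$.
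\end{proof}

\begin{theorem}\label{LS}
For each bounded $h\ge0$ with $Ah=0$ there is a unique probability measure $\mu_h$ satisfying \eqref{muh}. The measures $\mu_h$ are exactly the extreme points of the set of stationary measures satisfying {\rm[BM]}. If an ergodic stationary solution has a marginal satisfying {\rm[BM]}, this marginal is one of the $\mu_h$.
\end{theorem}
\begin{proof}
Consider a solution with moments bounded uniformly in space and time, and put $q_s=p_s(x,\cdot)/\alpha$. Then $P_s\bar\eta(x)=\la q_s,\eta\ra$, and $\partial_sq_s=Aq_s$ by reversibility. Approximating by finite sums, we see that $u\mapsto\la q_{t-u},\eta(u)\ra$ is an $L^2$ martingale for $u\le t$. Moreover $\frac d{ds}\la q_s^2,\alpha\ra=-2\sum_{xy}\omega_{xy}\alpha_x\alpha_y(\nabla q_s)^2$. By \eqref{qv}, any increment of the martingale before time $t-T$ therefore has variance at most
\begin{equation}\label{energy}
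C\int_T^\infty\sum_{\rm edges}(\nabla q_s)^2\,ds\le C\la q_T^2,\alpha\ra\le CT^{-1/2}.
\end{equation}

\emph{Existence and extremality.} Start a solution from $\nu_h$ as in Section \ref{sol}. The variable $\la q_{T+t},\eta(0)\ra$ has mean $h(x)$ and variance at most $CT^{-1/2}$. By \eqref{energy} the same holds for $\la q_T,\eta(t)\ra$, uniformly in $t$ and $x$. A Ces\`aro limit point is thus a stationary measure satisfying [BM] and \eqref{conc}, and Lemma \ref{ident} identifies it as $\mu_h$. If $\mu_h$ is the average of two stationary measures, both inherit [BM] and \eqref{conc}, so both equal $\mu_h$.

\emph{Converse.} Take a stationary solution on $\mathbb R$ whose marginal $\mu$ satisfies [BM], and let $h=H_1$. By backward martingale convergence,
\[
\mathfrak h(x):=\E[\bar\eta_x(t)\mid\F_{-\infty}]=\lim_{u\to-\infty}\la q_{t-u},\eta(u)\ra\qquad\text{in }L^2 .
\]
The walk can be run with a Poisson clock of constant rate, so $\|p_{T+t}(x,\cdot)-p_T(x,\cdot)\|_1\to0$ as $T\to\infty$. Hence $\mathfrak h(x)$ does not depend on $t$, that is, it is shift-invariant. If the solution is ergodic, then $\mathfrak h=h$. The same holds if $\mu$ is extremal, since otherwise conditioning on $\{\mathfrak h(x)>h(x)\}$ and on its complement would split $\mu$ into stationary measures with different means. Now \eqref{energy} gives $\E(\la q_T,\eta(0)\ra-h(x))^2\le CT^{-1/2}$, and Lemma \ref{ident} yields $\mu=\mu_h$.
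\end{proof}

Note that $\int\bar\eta_x\,d\mu_h=h(x)$, and that $\mu_\theta=\nu_\theta$ for constant $\theta$.

\section{From subexponential growth to moments}\label{growth}
Throughout this section we assume [VD] and [PI]. For $R\ge1$ put
\[
w_R(x)=e^{-|x|/R},\qquad W_R(\eta)=\la w_R,z\ra .
\]
Then $W_R\ge cv(R)$. We consider solutions of \emph{subexponential growth}:
\begin{itemize}
\item[{[SG]}] Almost surely, $\sup_{0\le t\le T}W_R(\eta(t))<\infty$ for all $R$ and $T$.
\end{itemize}
This only specifies the space in which the paths live. It involves no integrability.

\begin{theorem}\label{main}
A probability measure is the marginal of a stationary solution satisfying {\rm[SG]} if and only if it equals $\int\nu_\theta\,\pi(d\theta)$ for a probability measure $\pi$ on $[0,\infty)$.
\end{theorem}

The proof compares $W_R$ with the volume $v(R)$. If $W_R$ comes mostly from distant sites, it tends to increase, which under stationarity cannot happen too often. If it comes from nearby sites and is much larger than $v(R)$, the origin becomes highly occupied, which is also rare. So $W_R\le Cv(R)$ with positive probability, and this yields all moments.

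\subsection{Estimates for a given initial configuration}
Here $\eta(t)$ is a solution satisfying [SG] with deterministic initial state $\eta$.

We first justify duality. Stop the process when $W_R$ exceeds $k$; by [SG] these stopping times tend to infinity. By bounded convergence, the stopped martingale identities extend from local functions to $W_R^n$, and to series $\sum_\by\varphi(s,\by)D(\by,\cdot)$ with $|\varphi|,|\partial_s\varphi|\le C\prod_iw_R(y_i)$. The drift of $W_R$ is at most $CW_R$, its quadratic variation rate is at most $CW_R^2$, and its jumps are at most $1$. So $LW_R^n\le CW_R^n$, and all moments of the stopped $W_R$ are bounded uniformly in $k$. The stopping can therefore be removed by uniform integrability. This gives
\begin{equation}\label{dualt}
\E D(\bx,\eta(t))=\sum_\by p^{(n)}_t(\bx,\by)D(\by,\eta),
\end{equation}
and shows that $\la P_{t-s}w_R,z(s)\ra$, $s\le t$, is an $L^2$ martingale to which \eqref{qv} applies.

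The bound on $LW_R^n$ is uniform over finite-volume dynamics. So the compactness argument of Section \ref{sol} provides a solution satisfying [SG] from every $\eta$ with all $W_R(\eta)$ finite.

In the next two lemmas $K\ge1$ is fixed. Constants may depend on $K$, but not on $R$, $\eta$ or the solution.

\begin{lemma}\label{PZ}
If $|x|\le R$ and $R^2\le t\le K^2R^2$, then
\begin{equation}\label{mom}
\E\,\eta_x(t)^n\le C_n\big(W_R(\eta)/v(R)\big)^n .
\end{equation}
Moreover, there are $C_0,c>0$ such that $C_0v(R)\le W_R(\eta)\le Kz(B_{KR})$ implies
\[
\PP\big(\eta_o(K^2R^2)\ge c\,W_R(\eta)/v(R)\big)\ge c .
\]
\end{lemma}
\begin{proof}
With $b=2K$, doubling gives $G_t(x,y)\le Cw_R(y)/v(R)$. So \eqref{mom} follows from \eqref{dualt}, \eqref{up} and $W_R\ge cv(R)$. If $C_0$ is large, the second hypothesis gives $\eta(B_{KR})\ge W_R/(2K)$. Then $\E\,\eta_o(K^2R^2)\ge cW_R/v(R)$ by \eqref{low}. Apply the Paley--Zygmund inequality, using \eqref{mom} with $n=2$.
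\end{proof}

The second lemma is a law of large numbers which is uniform over initial configurations, however concentrated they are.

\begin{lemma}\label{LLN}
There is a function $\varepsilon(R)$, tending to zero as $R\to\infty$, such that
\[
\Var W_R(\eta(t))\le\varepsilon(R)\,W_R(\eta)^2,\qquad t\le K^2R^2 .
\]
\end{lemma}
\begin{proof}
Write $w=w_R$, $W=W_R(\eta)$ and $g_s=P_sw$. By \eqref{disp} and Jensen's inequality, there is $c_1\in(0,1)$ with
\begin{equation}\label{comp}
c_1w\le g_s\le Cw,\qquad s\le K^2R^2 .
\end{equation}
For such $s$, and with $\rho=d(x,y)/R$, we also have
\begin{equation}\label{modulus}
|g_s(x)-g_s(y)|\le C\rho^{\gamma/2}e^{\rho}\,w(x).
\end{equation}
For $\rho\ge1$ this follows from \eqref{comp}. Let $1/R\le\rho<1$. If $s\ge\rho R^2$, it follows from \eqref{hol}. If $s<\rho R^2$, then \eqref{disp} with $r=\sqrt\rho R$ gives $|g_s-w|\le C\sqrt\rho\,w$, which suffices.

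Fix $\delta\in(0,1)$, let $\delta R^2\ge1$ and put $u=\min(t,\delta R^2)$. We split the martingale $M_s=\la g_{t-s},z(s)\ra$ at time $u$.

\emph{Before time $u$.} Let $g=g_{t-u}$. For the SIP, \eqref{dualt} and reversibility give $\E\la g,\eta(u)\ra=\la P_ug,\eta\ra$ and
\[
\E\la g,\eta(u)\ra^2=\sum_{x,y\in V}\eta_x(\eta_y-\mathbf 1_{x=y})\,P_u^{(2)}(g\otimes g)(x,y)+\la P_u(g^2),\eta\ra .
\]
For the BEP, omit the indicator and the last term. By \eqref{modulus} and \eqref{disp} with $r=\sqrt\delta R$, the semigroups change $g$, $g\otimes g$ and $g^2$ by at most $C\delta^{\gamma/4}$ times $w$, $w\otimes w$ and $w^2$ respectively. So the second moment and the squared mean both equal $\la g,\eta\ra^2+O(\delta^{\gamma/4}W^2)$. Hence $\Var M_u\le C\delta^{\gamma/4}W^2$.

\emph{After time $u$.} In terms of the initial state define
\[
\phi(x)=\sum_y e^{-2d(x,y)/R}\,\frac{z_y}{v(y,R)} .
\]
Then $\phi\ge c$ and $|\nabla\log\phi|\le2/R$. Moreover $\sum_xw(x)\phi(x)\le CW$ by doubling, and $\sup w\phi\le W/R$ because $v(y,R)\ge R$. For $\delta R^2\le s\le K^2R^2$ and neighbors $x,y$, \eqref{up} gives $\E\,z_x(s)z_y(s)\le C_\delta\,\phi(x)^2$. Summation by parts and Young's inequality give
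\[
\frac d{ds}\la\phi^2g_s^2,\alpha\ra=-2\sum_{xy}\omega_{xy}\alpha_x\alpha_y\nabla(\phi^2g_s)\nabla g_s
\le-c\sum_{xy}\phi(x)^2(\nabla g_s)^2+\frac C{R^2}\la\phi^2g_s^2,\alpha\ra .
\]
Integrating, and using \eqref{qv} and \eqref{comp}, we obtain
\[
\E(M_t-M_u)^2\le C_\delta\int_0^t\sum_{xy}\phi(x)^2(\nabla g_s)^2\,ds\le C_\delta\sum_x\phi(x)^2w(x)^2\le \frac{C_\delta}R\,W^2 .
\]
Thus $\Var M_t\le(C\delta^{\gamma/4}+C_\delta/R)W^2$. Let $R\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{Stationary solutions}
\begin{lemma}\label{near}
There are $K\ge4$ and $\delta>0$ such that the marginal $\mu$ of any stationary solution with {\rm[SG]} satisfies $\mu(E_R)\ge\delta$ for all large $R$, where $E_R=\{W_R\le2z(B_{KR})\}$.
\end{lemma}
\begin{proof}
Put $\tau=K^2R^2$ and let $|x|>KR$. Take $x'$ on a geodesic from $x$ to $o$, at distance $\lceil KR/2\rceil$ from $x$. The ball of radius $KR/4$ around $x'$ lies within distance $KR$ of $x$, and on it $w_R\ge e^{K/4}w_R(x)$. By \eqref{low} and doubling, $P_\tau w_R(x)\ge ce^{K/4}w_R(x)$, with $c$ independent of $K$ and $R$. Fix $K$ with $ce^{K/4}\ge2e$. By this and \eqref{comp}, the process $M_s=\la P_{\tau-s}w_R,z(s)\ra$ satisfies
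\begin{equation}\label{gain}
M_0\ge c_1W_R(\eta(0))\ \text{ always},\qquad M_0\ge e\,W_R(\eta(0))\ \text{ if }\eta(0)\notin E_R .
\end{equation}

Given $\F_0$, $M$ is a martingale with $M_\tau=W_R(\eta(\tau))$. For a stopping time $\sigma\le\tau$, Lemma \ref{LLN} and \eqref{comp} give $\Var(M_\tau\mid\F_\sigma)\le\varepsilon(R)c_1^{-2}M_\sigma^2$. So for large $R$, by the maximal inequality, the conditional probability that $M$ falls below $0.9M_\sigma$ after $\sigma$ is at most $1/2$. The number $J$ of successive such falls thus has $\E J\le1$. The jumps of $M$ are at most $1$ and $M\ge cv(R)$, so for large $R$ a fall overshoots by at most another factor $0.9$. Hence $M_\tau\ge0.9^{2J+1}M_0$.

Let $\Delta=\log W_R(\eta(\tau))-\log W_R(\eta(0))$. By the above and \eqref{gain}, its negative part is integrable and
\[
\E\Delta\ge3\log0.9+1-\big(1+\log(1/c_1)\big)\mu(E_R).
\]
On the other hand, $\Delta$ is a difference of two variables with the same law. Truncating both at $\pm k$ gives a difference with mean zero, bounded below by $-\Delta^-$. So $\E\Delta\le0$ by Fatou's lemma. Since $3\log0.9>-1/2$, the claim follows.
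\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\pi$ has bounded support, the finite-volume processes started from the mixture are stationary. Their limit in Section \ref{sol} satisfies $\sup_x\E\sup_{t\le T}\eta_x(t)<\infty$ by Doob's inequality, hence [SG]. A general mixture is a countable convex combination of these.

For the converse we may pass to ergodic components, so let the solution be ergodic with marginal $\mu$. Take $K$ and $\delta$ from Lemma \ref{near}. For $\ell\ge C_0$, Lemma \ref{PZ} and stationarity give
\[
c\,\mu\big(E_R\cap\{W_R\ge\ell v(R)\}\big)\le\mu(\eta_o\ge c\ell).
\]
Fix $\ell$ so large that the right side is at most $c\delta/2$. Then $\mu(W_R\le\ell v(R))\ge\delta/2$ for all large $R$. Hence, along integers, $\liminf_RW_R/v(R)\le\ell$ with positive probability. By the ergodic theorem for non-negative functions, the conditional Fatou lemma and \eqref{mom}, almost surely
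\[
\int\eta_x^n\,d\mu\le\liminf_{R\to\infty}\frac1{R^2}\int_{R^2}^{2R^2}\E[\eta_x(t)^n\mid\F_0]\,dt
\le C_n\liminf_{R\to\infty}\Big(\frac{W_R(\eta(0))}{v(R)}\Big)^n .
\]
The left side is deterministic, so it is at most $C_n\ell^n$ for every $x$. Thus [BM] holds, and $\mu=\mu_h$ by Theorem \ref{LS}. The harmonic function $h$ is constant, so $\mu=\nu_\theta$ for some $\theta$.
\end{proof}

\subsection{Domains of attraction}
Sufficient conditions for convergence to $\nu_\theta$ were given in \cite{KR}. The estimates above show that a single dual particle decides the question.

\begin{theorem}\label{attr}
Let a solution satisfying {\rm[SG]} start from a configuration $\eta$ of at most polynomial growth. Its law at time $t$ converges weakly to $\nu_\theta$ if and only if $P_t\bar\eta(o)\to\theta$.
\end{theorem}
\begin{proof}
We first show that either condition makes $a(R)=z(B_R)/v(R)$ bounded. For the second condition this follows from \eqref{low}. For the first, take $k$ with $a(R)/R^k\to0$. Given an integer $R_0$, let $R$ maximize $a(R)/R^k$ over integers $R\ge R_0$. Then $a(R)\ge a(R_0)$ and $a(jR)\le j^ka(R)$ for all integers $j\ge1$. By doubling, $W_R\le Kz(B_R)$ with $K$ independent of $R_0$. If $a$ were unbounded, Lemma \ref{PZ} would contradict the tightness of $\eta_o(t)$.

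So let $a$ be bounded, and put $u_n(t,\bx)=\E D(\bx,\eta(t))$ and $\mathbf o=(o,\dots,o)$. By \eqref{up}, \eqref{hol} and doubling, for $t\ge1$,
\[
u_n(t,\mathbf o)\le C,\qquad|u_n(t,\bx)-u_n(t,\mathbf o)|\le C\rho^\gamma(1+\rho)^C,\quad\rho=d(\mathbf o,\bx)/\sqrt t .
\]
Thus every sequence of times tending to infinity has a subsequence along which the law converges, with all moments, to a measure $\mu$ whose $H_n$ are constants. Along it, let $R=\sqrt t/K$ and $Y=\la w_R,\eta(t)\ra/\la w_R,\alpha\ra$. The display gives $\E Y^n=H_n+O(K^{-\gamma})+o(1)$ for $n=1,2$, while $\Var Y\to0$ by Lemma \ref{LLN}. As $K$ is arbitrary, $H_2=H_1^2$. So the $\bar\eta_x$ are uncorrelated under $\mu$, \eqref{conc} holds with $h\equiv H_1$, and $\mu=\nu_{H_1}$ by Lemma \ref{ident}. Since $H_1$ is the limit of $P_t\bar\eta(o)$ along the subsequence, the equivalence follows.
\end{proof}

\section{Negative moments and the threshold $\alpha=1$}\label{threshold}
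We now drop [SG]. To see why the value $1$ matters, place a very large pile next to a site of the SIP. After a time change, the occupation $k$ of that site increases at rate $\alpha+k$ and decreases at rate $k$. This chain is recurrent if and only if
\begin{equation}\label{rec}
\sum_{k\ge1}\prod_{j=1}^k\frac j{\alpha+j}=\infty,\qquad\text{that is,}\quad\alpha\le1 .
\end{equation}
In the recurrent case a pile can steer its neighbor to any prescribed value.

\subsection{The case $\alpha>1$}
The following Harnack-type inequality holds for every solution and needs neither [VD] nor [PI].

\begin{proposition}\label{harnack}
Let $\inf_x\alpha_x>1$. There are $\beta>0$ and $a>1$ such that, with $\hat z=\eta+a\alpha$, every solution satisfies
\[
\E\big[\hat z_o(t)^{-\beta}\mid\F_s\big]\le\Big(\sum_yp_{t-s}(y,o)^2\,\hat z_y(s)\Big)^{-\beta},\qquad s\le t .
\]
\end{proposition}
\begin{proof}
Choose $\beta$ small and $a$ large, so that $\lambda:=(1+\beta)(1-1/a)^{-\beta-2}\le\inf_x\alpha_x$. Let $\Lambda\ni o$ be finite. Let $g(y)=g_s(y)$ be the probability that the walk from $y$, killed outside $\Lambda$, is at $o$ at time $t-s$. Put $M=\la g^2,\hat z\ra$, a positive local function. We have $\partial_sg=-Ag$ on $\Lambda$ and $g=0$ elsewhere, so $(\partial_s+A)g^2(x)=\sum_y\omega_{xy}\alpha_y(g(y)-g(x))^2$ at every $x$. Therefore
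\[
(\partial_s+L)M=\sum_{xy}\omega_{xy}(\alpha_y\hat z_x+\alpha_x\hat z_y)(\nabla g)^2\ge\lambda\sum_{xy}\omega_{xy}(\hat z_x+\hat z_y)(\nabla g)^2 .
\]
A jump from $x$ lowers $M$ by at most $g(x)^2\le M/a$. So Taylor's formula (It\^o's for the BEP) and \eqref{qv} give
\[
(\partial_s+L)M^{-\beta}\le\beta M^{-\beta-1}\Big[-(\partial_s+L)M+\frac\lambda M\sum_{xy}\omega_{xy}\hat z_x\hat z_y\big(g(x)+g(y)\big)^2(\nabla g)^2\Big].
\]
By the Cauchy--Schwarz inequality,
\[
\hat z_x\hat z_y\big(g(x)+g(y)\big)^2\le\big(g(x)^2\hat z_x+g(y)^2\hat z_y\big)(\hat z_x+\hat z_y)\le M(\hat z_x+\hat z_y).
\]
Hence the bracket is non-positive. So $M^{-\beta}$ is a bounded local supermartingale, and thus a supermartingale. Its value at time $t$ is $\hat z_o(t)^{-\beta}$. Let $\Lambda\uparrow V$.
\end{proof}

\begin{theorem}\label{rigid}
Assume {\rm[VD]}, {\rm[PI]} and $\inf_x\alpha_x>1$. Then the stationary measures of the SIP and of the BEP are exactly the mixtures of the $\nu_\theta$, $\theta\ge0$.
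\end{theorem}
\begin{proof}
By Theorem \ref{main} it suffices to show that every stationary solution satisfies [SG]. By the ergodic theorem, the bounded variable
\[
Z=\inf_{R=1,2,\dots}\ \frac1{R^2}\int_{2R^2}^{3R^2}\hat z_o(t)^{-\beta}\,dt
\]
is almost surely positive. For $s\in[0,1]$, Proposition \ref{harnack}, \eqref{low} and doubling give
\[
\E[Z\mid\F_s]\le C\Big(v(R)^{-2}\sum_{y\in B_R}\hat z_y(s)\Big)^{-\beta}.
\]
Let $N$ be the infimum of the left side over rational $s\in[0,1]$. Optional stopping gives $\E[Z;N<\epsilon]\le\epsilon$ for all $\epsilon>0$, so $N>0$ almost surely. By right continuity,
\[
\sup_{0\le s<1}\ \sum_{y\in B_R}\hat z_y(s)\le CN^{-1/\beta}v(R)^2\qquad\text{for all }R=1,2,\dots
\]
By stationarity such a bound holds on every unit time interval. Since $v$ grows polynomially, [SG] follows.
\end{proof}

\subsection{The case $\alpha\le1$}
\begin{theorem}\label{wild}
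Consider the nearest-neighbor SIP on $\Zd$ with $\alpha_x\le1$ for all $x$. For every $\zeta\in\N^{\Zd}$ and $\epsilon>0$ there is a stationary measure $\mu$ with $\mu(\{\zeta\})\ge1-\epsilon$. In particular, the stationary measures are weakly dense among all probability measures on $\N^{\Zd}$.
\end{theorem}

We let each shell of sites steer the previous one. Put $\Lambda_n=\{\|x\|_\infty<n\}$ and $\Sigma_n=\Lambda_{n+1}\setminus\Lambda_n$ for $n\ge0$, so that $\Lambda_0=\emptyset$. Each $y\in\Sigma_n$ has a neighbor $y^+\in\Sigma_{n+1}$ with no other neighbor in $\Lambda_{n+1}$. Write $\zeta^n$ for the restriction of $\zeta$ to $\Lambda_n$.

A \emph{rule of level $n$} is a map $b:\N^{\Lambda_n}\to\N^{\Sigma_n}$. It defines a Markov chain on $\N^{\Lambda_n}$: in state $\xi$, perform the SIP jumps of the configuration $(\xi,b(\xi))$ along the edges meeting $\Lambda_n$, and keep the restriction to $\Lambda_n$. On functions of the sites in $\Lambda_{n-1}$ its generator is $L$. We call $b$ \emph{good} if $b(\zeta^n)=\zeta|_{\Sigma_n}$ and if, from every state, the chain reaches $\zeta^n$ after finitely many jumps and in finite mean time. It then has a unique stationary path law $\PP_b$.

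\begin{lemma}\label{step}
Let $b$ be a good rule of level $n$. There are good rules $b_k$ of level $n+1$ such that the restrictions of $\PP_{b_k}$ to $\Lambda_n$ converge weakly to $\PP_b$ in the Skorokhod space, and
$\PP_{b_k}(\eta(0)=\zeta^{n+1})\to\PP_b(\eta(0)=\zeta^n)$.
\end{lemma}
\begin{proof}
Order the sites of $\Sigma_n$. Call a state $e=(\xi,\sigma)\in\N^{\Lambda_n}\times\N^{\Sigma_n}$ \emph{matched} if $\sigma=b(\xi)$. The state $e_*=\zeta^{n+1}$ is matched. For matched $e$ set $b_k(e)=\zeta|_{\Sigma_{n+1}}$. Otherwise let $y$ be the first site where $\sigma$ and $b(\xi)$ differ, and obtain $b_k(e)$ by adding $N_k(e)\ge k$ particles to $\zeta|_{\Sigma_{n+1}}$ at $y^+$. The numbers $N_k(e)$ are chosen below. Add a fictitious jump of rate one from each state to itself, and let $Q_k$ be the jump matrix and $m_k$ the mean holding times.

\emph{The limit chain.} The row $Q_k(e,\cdot)$ is supported in a finite set independent of $k$. As $N_k(e)\to\infty$, we have $Q_k(e,\cdot)\to Q(e,\cdot)$ and $m_k(e)\to m_\infty(e)$. At matched states nothing depends on $k$. At an unmatched state $m_\infty(e)=0$, and $Q$ changes only $\sigma_y$, up or down with odds $(\alpha_y+\sigma_y):\sigma_y$. By \eqref{rec}, the limit chain repairs the sites of $\Sigma_n$ one after another, in finitely many steps and in zero time. Its restriction to $\Lambda_n$ is therefore the chain of $b$. In particular it hits $e_*$ almost surely from every $e$, and the mean hitting time $T(e)$ is finite. We have $T=m_\infty+QT$ off $e_*$.

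\emph{Choice of $N_k$.} We build a Lyapunov function, following an idea of \cite{MSZ}. Enumerate the states other than $e_*$ as $e_1,e_2,\dots$. Choose increasing finite sets $F_j\ni e_*$ such that, from each of $e_1,\dots,e_j$, the $Q$-chain visits $F_j^c$ before $e_*$ with probability at most $2^{-j}$. Counting visits at step zero, put
\[
U(e)=\sum_j\PP_e(\text{visit }F_j^c\text{ before }e_*)+\sum_j2^{-j}\,\PP_e(\text{visit }e_j\text{ before }e_*).
\]
Then $U$ is finite, and $U\ge j$ outside $F_j$. Each term is $Q$-superharmonic off $e_*$, and the $j$-th term of the second sum is strictly so at $e_j$. Hence $QU<U$ off $e_*$. With $U_k=T+U/k$, we can thus choose each $N_k(e)$ so large that
\[
m_k(e)+Q_kU_k(e)<U_k(e)\qquad\text{for all }e\ne e_* .
\]
Along the $Q_k$-chain stopped at $e_*$, $U_k$ is a non-negative supermartingale. So almost surely the chain stays in a finite set, and the sum of $U_k-Q_kU_k$ over the steps before $e_*$ is finite. The summands are bounded below on a finite set, so the chain hits $e_*$. The mean hitting time is at most $U_k(e)$. Thus $b_k$ is good.

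\emph{Convergence.} Start all chains at $e_*$, using the same uniform variables for the jumps and the same exponential variables for the holding times. Almost surely, any given number of steps agree with those of the limit chain for large $k$, and the holding times converge. So the restrictions to $\Lambda_n$ converge in the Skorokhod space, and the times $\tau_k$ of the first jump into $e_*$ converge to the corresponding time $\tau$. Since $\E\tau_k\le m_\infty(e_*)+QU_k(e_*)\to\E\tau$, also $\tau_k\to\tau$ in $L^1$. Both claims now follow from the cycle formula
\[
\int F\,d\PP_{b_k}=\frac1{\E\tau_k}\,\E\int_0^{\tau_k}F\big(\eta(s+\cdot)\big)\,ds ,
\]
which in particular gives $\PP_{b_k}(\eta(0)=e_*)=m_\infty(e_*)/\E\tau_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wild}]
The rule of level $0$ with value $\zeta|_{\Sigma_0}$ is good, and its chain has a single state. By Lemma \ref{step}, choose inductively good rules of all levels, with stationary laws $\PP^n$, such that
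\begin{itemize}
\item[(a)] for $j\le n$, the restrictions of $\PP^n$ and $\PP^{n+1}$ to $\Lambda_j$ are within $2^{-n}$ in a complete metric for weak convergence;
\item[(b)] $\PP^{n+1}(\eta(0)=\zeta^{n+1})\ge\PP^n(\eta(0)=\zeta^n)-\epsilon2^{-n-1}$.
\end{itemize}
By (a), the restrictions to each $\Lambda_j$ converge. The limits are consistent and define a stationary c\`adl\`ag process in $\N^{\Zd}$. Let $f$ be a bounded function of the sites in $\Lambda_j$, and stop when the restriction to $\Lambda_{j+1}$ leaves a given finite set. The stopped process $f(\eta(t))-\int_0^tLf(\eta(s))\,ds$ is a martingale under $\PP^n$ for $n>j$. At each time it is a bounded functional of the path, almost surely continuous under the limit law. So the limit is a solution.

By (b), its marginal $\mu$ satisfies $\mu(\eta|_{\Lambda_j}=\zeta^j)\ge1-\epsilon$ for all $j$, whence $\mu(\{\zeta\})\ge1-\epsilon$. Density follows because the stationary measures form a convex set.
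\end{proof}

A mixture of the $\nu_\theta$ has no atom other than the empty configuration. Theorems \ref{rigid} and \ref{wild} therefore give the following.

\begin{corollary}\label{cor}
For the nearest-neighbor {\rm SIP}$(\alpha)$ on $\Zd$, $d\ge1$, every stationary measure is a mixture of the product measures $\nu_\theta$ if and only if $\alpha>1$.
\end{corollary}

\begin{remark}
By Theorem \ref{main}, solutions with such atoms violate {\rm[SG]}. We have not determined the weakest growth condition that excludes them, nor whether the BEP has similar solutions. On graphs without {\rm[VD]} and {\rm[PI]}, our classification concerns only measures satisfying {\rm[BM]}.
\end{remark}

\end{document}
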